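\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\om}{{\omega}}
\newcommand{\sig}{{\sigma}}
\newcommand{\te}{{\theta}}
\newcommand{\ve}{{\varepsilon}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Var}{Var}
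\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{A short proof of the local limit theorem for Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hafouta's local limit theorem (LLT) for sums $S_n=\sum_{j<n}f_j(X_j,X_{j+1},\dots)$, where $(X_j)$ is an inhomogeneous Markov chain and $(f_j)$ is irreducible. It covers the non-lattice and the lattice cases, and the variance may diverge arbitrarily slowly. The main step bounds the product of the norms of the Fourier operators at two nearby frequencies by a Gaussian in their difference. This bound follows from the ordinary central limit theorem and the Cauchy--Schwarz inequality, and it replaces both the complex Perron--Frobenius theorem and the analysis of contracting blocks. Functions of a two sided path are also treated, with no condition on the forward transition probabilities.
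\end{abstract}

\maketitle

\section{Introduction}

The central limit theorem (CLT) describes a sum $S_n$ on the scale of its standard deviation $\sig_n$, and the local limit theorem (LLT) describes it on the scale of a fixed interval. To pass from the first to the second, one shows that the integral of $|\bbE[e^{itS_n}]|$ over a compact set of nonzero frequencies is $o(\sig_n^{-1})$. For stationary models with a spectral gap the integrand is exponentially small. Without stationarity it may tend to $0$ arbitrarily slowly, so one has to control the width of its peaks as well as their height.

For independent summands we refer to Mukhin \cite{Muk} and Dolgopyat \cite{D}. Dolgopyat and Sarig \cite{DS} found all the obstructions to the LLT for functionals $f_j(X_j,X_{j+1})$ of uniformly elliptic chains. Recently Hafouta, Pathirana and Williams \cite{HPW} gave a short argument for functionals $f_j(X_j)$ under a one step Doeblin condition. These works multiply cancellations occurring at different times, and they rely on each summand involving only one or two coordinates.

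Summands depending on the entire path were treated by Dolgopyat and Hafouta \cite{DH} for expanding maps and subshifts of finite type, and then by Hafouta \cite{H} for Markov chains on metric spaces. The two papers follow the same scheme. Time is divided into blocks on which the Fourier operators contract and blocks on which they do not. On the latter the summands are reduced to small functions, to which a sequential complex Perron--Frobenius theorem applies. Three separate arguments then deal with a large, a moderate and a bounded number of contracting blocks.

In this paper we prove the LLT of \cite{H}, namely Theorem 2.14 there and its lattice version, Theorem 2.18, without this scheme. Apart from textbook facts we use two classical results: a martingale CLT, and Selberg's majorants and minorants of an interval. The Edgeworth expansion, the reducible case and the irreducibility criteria of \cite{H} are not revisited.

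\subsection{Outline of the proof}
Let $\cL^t_{j,k}$ be the operator which multiplies by $e^{it(S_k-S_j)}$ and then conditions on $X_k,X_{k+1},\dots$. Let $V_{j,k}$ be the variance of the martingale part of $S_k-S_j$. The proof has two steps.

The first step (Proposition \ref{Two}) controls the width of the peaks. For nearby $s$ and $t$,
\begin{equation}\label{Main}
\|\cL^t_{j,k}\|_*\,\|\cL^s_{j,k}\|_*\leq 2e^{-(t-s)^2V_{j,k}/16}.
\end{equation}
Indeed, on a time interval with variance about $6(t-s)^{-2}$, the CLT produces cancellation at the frequency $t-s$. By the Cauchy--Schwarz inequality there is then cancellation at $t$ or at $s$, and multiplying over consecutive intervals gives \eqref{Main}. No arithmetic information about $(f_j)$ is involved.

The second step (Lemma \ref{Red}) controls the height, and only requires convergence to $0$ at each fixed $t\neq0$. If $u_k=\cL^t_{0,k}1$ does not tend to $0$, then the ratios $e^{itf_k}u_k/u_{k+1}$ differ from $1$ by square summable reverse martingale differences. Taking arguments shows that $(f_j)$ is reducible.

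Several ingredients are borrowed. The operators, the norm $\|\cdot\|_*$ and the use of a reference path to build a coboundary come from \cite{DH,H}, and Section \ref{Tools} reproves standard facts, most of which appear there. The principle that decay of the characteristic function improves itself to an integral bound is stated in \cite{DH}, and our use of an extremal frequency in each short interval follows \cite{D,DS}. The Cauchy--Schwarz step is a form of the old observation that a characteristic function which is large at two points is large at their sum and difference; see Postnikova and Yudin \cite{PY}. Our contribution is inequality \eqref{Main}, its derivation from the CLT, and the direct proof of Lemma \ref{Red}.

\section{Preliminaries and main results}
\subsection{The setup and the assumptions}
Let $(X_j)_{j\geq0}$ be a Markov chain whose state spaces $(\cX_j,d_j)$ are metric spaces of diameter at most $1$. We write $P_j(\cdot|x)$ for the backward transition kernel, that is, the law of $X_j$ given $X_{j+1}=x$. Composing these kernels gives the law $P_{j,k}(\cdot|x)$ of $(X_j,\dots,X_{k-1})$ given $X_k=x$. Fix $a\in(0,1)$ and a function $\om:[0,1]\to[0,1]$ with $\lim_{r\to0}\om(r)=\om(0)=0$. We use the convention $\|\mu\|_{TV}=\sup_{|g|\leq1}|\mu(g)|$.

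\begin{assumption}\label{A1}
There are $A>0$ and $n_0\in\bbN$ such that for all $j$ and all $x,y\in\cX_{j+n_0}$,
$$
\|P_{j,j+n_0}(\cdot|x)-P_{j,j+n_0}(\cdot|y)\|_{TV}\leq A\,\om(d_{j+n_0}(x,y)).
$$
\end{assumption}

\begin{assumption}\label{A2}
There are $n_1\in\bbN$ and numbers $\zeta(r)>0$, $r>0$, such that for all $j$, all $b\in\prod_{j\leq l<j+n_1}\cX_l$ and all $x\in\cX_{j+n_1}$,
$$
P_{j,j+n_1}\big(\{y:\ \om(d_l(b_l,y_l))\leq r\text{ for }j\leq l<j+n_1\}\,\big|\,x\big)\geq\zeta(r).
$$
\end{assumption}

We view measurable functions on the path space $\prod_l\cX_l$ as random variables by evaluating them at $X=(X_l)$, and $\|\cdot\|_\infty$ denotes the supremum over all paths. Set
$$
\rho_j(x,y)=\sup_{l\geq j}a^{l-j}\om(d_l(x_l,y_l))\leq1.
$$
Let $\cB_j$ be the space of measurable complex functions $g$ such that $|g(x)-g(y)|\leq v\rho_j(x,y)$ for some $v\geq0$ and all $x,y$, and let $v_j(g)$ be the least such $v$. Functions in $\cB_j$ are bounded and depend only on $x_j,x_{j+1},\dots$. We call a sequence $g_j\in\cB_j$ \emph{regular} if
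$$
\sup_j\big(\|g_j\|_\infty+v_j(g_j)\big)<\infty.
$$
Regularity is preserved by sums, by products and by composition with a Lipschitz map. Since $\rho_{j+1}\leq a^{-1}\rho_j$, it is also preserved by passing from $(g_j)$ to $(g_{j+1})$. We write $S_ng=\sum_{j=0}^{n-1}g_j$.

\subsection{Main results}
Throughout, $(f_j)$ is a regular real valued sequence, $S_n=S_nf$ and $\sig_n^2=\Var(S_n)$.

\begin{definition}\label{Def}
For $h>0$, the sequence $(f_j)$ is \emph{$h$-reducible} if
$$
f_j=\bbE[f_j]+H_j+hZ_j\quad\text{for all }j\geq0,
$$
where the $Z_j$ are integer valued, $(H_j)$ is regular and $(S_nH)_n$ is tight. It is \emph{irreducible} if this holds for no $h>0$.
\end{definition}

\begin{theorem}\label{LLT}
Suppose that Assumptions \ref{A1} and \ref{A2} hold and that $\sig_n\to\infty$.

(i) If $(f_j)$ is irreducible, and $G:\bbR\to\bbR$ is continuous with compact support or is the indicator of a bounded interval, then
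$$
\lim_{n\to\infty}\sup_{y\in\bbR}\left|\sqrt{2\pi}\,\sig_n\bbE[G(S_n-y)]-e^{-\frac{(y-\bbE[S_n])^2}{2\sig_n^2}}\int G(x)\,dx\right|=0.
$$

(ii) If the $f_j$ are integer valued and $(f_j)$ is not $h$-reducible for any $h>1$, then
$$
\lim_{n\to\infty}\sup_{y\in\bbZ}\left|\sqrt{2\pi}\,\sig_n\bbP(S_n=y)-e^{-\frac{(y-\bbE[S_n])^2}{2\sig_n^2}}\right|=0.
$$
\end{theorem}

For a chain indexed by $\bbZ$ and functions of the two sided path, regularity and reducibility are defined in the same way, with $\rho_j$ replaced by
$$
\hat\rho_j(x,y)=\sup_{l\in\bbZ}a^{|l-j|}\om(d_l(x_l,y_l)).
$$

\begin{theorem}\label{LLT2}
If Assumptions \ref{A1} and \ref{A2} hold for all $j\in\bbZ$, then Theorem \ref{LLT} remains true for regular real valued sequences $f_j=f_j(\dots,X_{j-1},X_j,X_{j+1},\dots)$.
\end{theorem}

\begin{remark}
Assumptions \ref{A1} and \ref{A2} are Assumptions 2.3 and 2.4 of \cite{H}. Regularity is equivalent to the condition $\sup_j\|g_j\|_{j,\om}<\infty$ used there, because the supremum of $|g|$ exceeds its essential supremum by at most $v_j(g)$. We omit the mixing hypothesis \cite[Assumption 2.1]{H}, since the mixing we need follows from the other two (Lemma \ref{Mix}). The condition on forward densities imposed in the two sided case \cite[Assumption 10.3]{H} is not needed either.
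\end{remark}

\section{Transfer operators and the CLT}\label{Tools}
\subsection{Consequences of the assumptions}
Let $j_0=\max(n_0,n_1)$. For $k\geq j_0$ and $j<k$ we have
\begin{gather}
\|P_{j,k}(\cdot|x)-P_{j,k}(\cdot|y)\|_{TV}\leq A\,\om(d_k(x,y)),\qquad x,y\in\cX_k,\label{TV}\\
P_k\big(\{y:\om(d_k(b,y))\leq r\}\,\big|\,x\big)\geq\zeta(r),\qquad b\in\cX_k,\ x\in\cX_{k+1}.\label{Ball}
\end{gather}
Indeed, projecting the assumptions on the last coordinate gives \eqref{Ball} and the case $j=k-1$ of \eqref{TV}. The earlier coordinates are generated from $X_{k-1}$ by a kernel which does not involve $X_k$, so including them does not increase the distance. From now on only \eqref{TV} and \eqref{Ball} are used.

\subsection{Norms of transfer operators}
Fix $T\geq1$. All frequencies below lie in $[-T,T]$. Constants $C>0$ and $\te\in(0,1)$ may depend on $T$, on the chain and on $(f_j)$, and may change from line to line. Put
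$$
K=\sup_j\big(\|f_j\|_\infty+v_j(f_j)\big),\qquad S_{j,k}=\sum_{j\leq l<k}f_l,\qquad \cG_k=\sig(X_k,X_{k+1},\dots).
$$
Let $(b,x)$ denote the path $x$ with its coordinates $j,\dots,k-1$ replaced by $b$. Define $\cL^t_{j,j}=\mathrm{Id}$ and
$$
\cL^t_{j,k}g(x)=\int e^{itS_{j,k}(b,x)}g(b,x)\,P_{j,k}(db|x_k),\qquad j<k.
$$
For bounded $g=g(x_j,x_{j+1},\dots)$ this is a version of $\bbE[e^{itS_{j,k}}g\,|\,\cG_k]$. These operators do not increase $\|\cdot\|_\infty$, and $\cL^t_{j,k}=\cL^t_{l,k}\cL^t_{j,l}$ for $j\leq l\leq k$.

For such $l$ we have $\rho_l((b,x),(b,y))=a^{k-l}\rho_k(x,y)$. Change $x$ to $y$ first in $g$, then in the exponent, and then in the measure, using \eqref{TV}. For $k\geq j_0$ this gives the Lasota--Yorke inequality
$$
v_k(\cL^t_{j,k}g)\leq a^{k-j}v_j(g)+B\|g\|_\infty,\qquad B=\frac{TK}{1-a}+A.
$$
Let $R=B/(1-a)$ and equip $\cB_j$ with the norm $\|g\|_*=\max(\|g\|_\infty,v_j(g)/R)$. Then for $k\geq j_0$ the operators $\cL^t_{j,k}:\cB_j\to\cB_k$ satisfy
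\begin{equation}\label{LY}
\|\cL^t_{j,k}\|_*\leq1\qquad\text{and}\qquad\|\cL^t_{j,k}g\|_*\leq\|g\|_\infty+a^{k-j}\|g\|_*.
\end{equation}

\begin{lemma}\label{Mix}
For all $j_0\leq j\leq k$ and $g\in\cB_j$,
\begin{align}
\|\cL^0_{j,k}g-\bbE[g]\|_*&\leq C\te^{k-j}\|g\|_*,\label{Gap}\\
\|\cL^t_{j,k}g\|_*&\leq\bbE|g|+C\te^{k-j}\|g\|_*.\label{DF}
\end{align}
\end{lemma}

\begin{proof}
Let $l\geq j_0$, let $\psi:\cX_l\to[0,1]$ be measurable and put $\psi'(y)=\int\psi\,dP_l(\cdot|y)$. Fix $b\in\cX_{l+1}$ and $r=1/(4A)$. By \eqref{TV}, $\psi'$ is within $1/4$ of $\psi'(b)$ on the set $\{y:\om(d_{l+1}(b,y))\leq r\}$. So either $\psi'\geq1/4$ on this set, or $\psi'\leq3/4$ on it. By \eqref{Ball}, the function $x\mapsto\int\psi'\,dP_{l+1}(\cdot|x)$ is then everywhere at least $\zeta(r)/4$, or everywhere at most $1-\zeta(r)/4$. Thus two steps contract the oscillation of a real function of one coordinate by the factor $1-\zeta(r)/4$.

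Now let $l=\lfloor(j+k)/2\rfloor$. Freezing the coordinates $x_l,x_{l+1},\dots$ changes $g$ by at most $a^{l-j}v_j(g)$, and $\cL^0_{j,l}$ maps the frozen function to a function of $x_l$ alone. Hence the real and imaginary parts of $\cL^0_{j,k}g$ have oscillation at most $C\te^{k-j}\|g\|_*$. Since the mean of $\cL^0_{j,k}g$ is $\bbE[g]$, we get for all $j_0\leq j\leq k$ that
$$
\|\cL^0_{j,k}g-\bbE[g]\|_\infty\leq C\te^{k-j}\|g\|_*.
$$
Use this bound on $[j,l)$ and the second inequality of \eqref{LY} on $[l,k)$. For the function $\cL^0_{j,l}g-\bbE[g]$ this gives \eqref{Gap}. For the function $\cL^t_{j,l}g$, whose modulus is at most $\cL^0_{j,l}|g|$, it gives \eqref{DF}.
\end{proof}

\subsection{The variance and the CLT}
We use Gordin's decomposition \cite{Gor} in its sequential form, as in \cite{CR}. For $k\geq j_0$ set
$$
Q_k=\sum_{j_0\leq j<k}\cL^0_{j,k}(f_j-\bbE[f_j]),\qquad M_k=f_k-\bbE[f_k]+Q_k-Q_{k+1}.
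$$
Both sequences are regular by \eqref{Gap}, and $\bbE[M_k|\cG_{k+1}]=\cL^0_{k,k+1}M_k=0$. For $j_0\leq j\leq k$ define
$$
V_{j,k}=\sum_{j\leq l<k}\bbE[M_l^2].
$$
The $M_l$ are orthogonal, and $S_{j,k}-\bbE[S_{j,k}]-\sum_{j\leq l<k}M_l=Q_k-Q_j$ is uniformly bounded. So for each fixed $j\geq j_0$,
\begin{equation}\label{Var}
\sig_n=\sqrt{V_{j,n}}+O(1).
\end{equation}

\begin{lemma}\label{CLT}
Along any sequence of intervals $[j,k)$ with $j\geq j_0$ and $V_{j,k}\to\infty$, the random variables $(S_{j,k}-\bbE[S_{j,k}])/\sqrt{V_{j,k}}$ converge in law to $N(0,1)$.
\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem 2.3]{McL}: if $(\xi_{n,l})$ is a martingale difference array with $\max_l\|\xi_{n,l}\|_{L^\infty}\to0$ and $\sum_l\xi_{n,l}^2\to1$ in probability, then $\sum_l\xi_{n,l}$ converges in law to $N(0,1)$. Apply it to $M_{k-1},\dots,M_j$, in this order, divided by $\sqrt{V_{j,k}}$. The first condition is clear. For $l\leq m$, \eqref{Gap} gives
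$$
|\Cov(M_l^2,M_m^2)|=\big|\bbE\big[\big(\cL^0_{l,m}(M_l^2)-\bbE[M_l^2]\big)M_m^2\big]\big|\leq C\te^{m-l}\bbE[M_m^2].
$$
So $\sum_{j\leq l<k}M_l^2$ has mean $V_{j,k}$ and variance at most $CV_{j,k}$, which yields the second condition.
\end{proof}

\section{An inequality for two frequencies}

If $Y,Y'$ are complex random variables of modulus at most $1$, then
\begin{equation}\label{CS}
\big(|\bbE Y|+|\bbE Y'|\big)^2\leq2+2\,\big|\bbE[Y\overline{Y'}]\big|.
\end{equation}
Indeed, after multiplying $Y$ and $Y'$ by constants of modulus one we may assume that both means are nonnegative. The left hand side is then $|\bbE[Y+Y']|^2\leq\bbE|Y+Y'|^2$, and it remains to expand the square.

\begin{proposition}\label{Two}
There is $\delta\in(0,1)$ such that for all $j_0\leq j\leq k$ and all $s,t\in[-T,T]$ with $|t-s|\leq\delta$,
$$
\|\cL^t_{j,k}\|_*\,\|\cL^s_{j,k}\|_*\leq2e^{-(t-s)^2V_{j,k}/16}.
$$
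\end{proposition}

\begin{proof}
Write $\tau=t-s$. We claim that if $\delta$ is small enough, then
\begin{equation}\label{Claim}
6\leq\tau^2V_{j,k}\leq7\quad\Longrightarrow\quad\|\cL^t_{j,k}\|_*+\|\cL^s_{j,k}\|_*\leq\tfrac85.
\end{equation}
We will first choose a large integer $\ell$, and then $\delta$ depending on $\ell$. Since $V_{j,k}\leq C(k-j)$, an interval as in \eqref{Claim} is longer than $3\ell$ when $\delta$ is small. Put $j_1=j+\ell$, $k_1=k-2\ell$ and $k_2=k-\ell$.

Take $g,g'$ in the unit ball of $\cB_j$ and let $F=g\overline{g'}$, so that $\|F\|_\infty\leq1$ and $\|F\|_*\leq2$. Dropping the first $\ell$ and the last $\ell$ terms of $S_{j,k_2}$ gives
$$
\big\|\cL^\tau_{j,k_2}F-\cL^0_{k_1,k_2}\cL^\tau_{j_1,k_1}\cL^0_{j,j_1}F\big\|_\infty\leq2K\ell\delta.
$$
Applying \eqref{Gap} to $F$ on $[j,j_1)$, and then to $\cL^\tau_{j_1,k_1}1$ on $[k_1,k_2)$, we obtain
\begin{equation}\label{Diff}
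\|\cL^\tau_{j,k_2}F\|_\infty\leq\big|\bbE[e^{i\tau S_{j_1,k_1}}]\big|+C\te^\ell+2K\ell\delta.
\end{equation}
For fixed $\ell$, the first term on the right is at most $1/16$ once $\delta$ is small, uniformly over all $\tau$ and all intervals as in \eqref{Claim}. Otherwise there would be a sequence of counterexamples with $\tau\to0$ and $\tau^2V_{j_1,k_1}\to c\in[6,7]$. By Lemma \ref{CLT}, that term would tend to $e^{-c/2}\leq e^{-3}<1/16$ along it, a contradiction. So for large $\ell$ and then small $\delta$, the right hand side of \eqref{Diff} is at most $1/8$.

For each path $x$, apply \eqref{CS} to $Y=e^{itS_{j,k_2}}g$ and $Y'=e^{isS_{j,k_2}}g'$ under the measure $P_{j,k_2}(\cdot|x_{k_2})$. This gives
$$
|\cL^t_{j,k_2}g(x)|+|\cL^s_{j,k_2}g'(x)|\leq\sqrt{2+\tfrac28}=\tfrac32.
$$
By \eqref{DF} on $[k_2,k)$,
$$
\|\cL^t_{j,k}g\|_*+\|\cL^s_{j,k}g'\|_*\leq\tfrac32+2C\te^\ell\leq\tfrac85,
$$
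provided $\ell$ was chosen large enough. This proves \eqref{Claim}. In particular, the product of the two norms in \eqref{Claim} is at most $16/25$.

Finally, decrease $\delta$ so that $\delta^2\bbE[M_l^2]\leq1$ for all $l$. Proceeding from left to right, cut an arbitrary interval $[j,k)$ into $N$ intervals as in \eqref{Claim} and a remainder on which $\tau^2V<6$. Then $N\geq\tau^2V_{j,k}/7-1$. By submultiplicativity and \eqref{LY},
$$
\|\cL^t_{j,k}\|_*\,\|\cL^s_{j,k}\|_*\leq(16/25)^N\leq2e^{-\tau^2V_{j,k}/16},
$$
because $\ln(25/16)>7/16$.
\end{proof}

\begin{corollary}\label{Peak}
Let $j_0\leq j\leq k$.

(i) If $|t|\leq\delta$, then $\|\cL^t_{j,k}\|_*\leq2e^{-t^2V_{j,k}/16}$.

(ii) Every interval $J\subset[-T,T]$ of length at most $\delta$ contains a point $s$ such that $\|\cL^t_{j,k}\|_*\leq2e^{-(t-s)^2V_{j,k}/32}$ for all $t\in J$.
\end{corollary}

\begin{proof}
For (i), take $s=0$ and note that $\cL^0_{j,k}1=1$. For (ii), choose $s\in J$ at which the norm is at least half of its supremum over $J$. Then $\|\cL^t_{j,k}\|_*^2\leq2\|\cL^t_{j,k}\|_*\|\cL^s_{j,k}\|_*$ for $t\in J$.
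\end{proof}

\section{A reduction lemma}

Fix a reference path $\alpha$. Let $\pi_kx$ be the path which agrees with $\alpha$ before time $k$ and with $x$ from time $k$ on. We write $\Arg$ for the principal argument, which is Lipschitz on the disc $\Delta=\{z:|z-1|\leq1/3\}$.

\begin{lemma}\label{Red}
Let $0<|t|\leq T$, $u\in\cB_{j_0}$ and $u_k=\cL^t_{j_0,k}u$. If $\bbE|u_k|\not\to0$, then $(f_j)$ is $(2\pi/|t|)$-reducible.
\end{lemma}

\begin{proof}
We may assume that $\|u\|_*\leq1$, so that $\|u_k\|_*\leq1$. Since $u_{k+1}=\bbE[e^{itf_k}u_k|\cG_{k+1}]$, the numbers $\bbE|u_k|$ decrease to a limit $\beta>0$.

\smallskip
\emph{Step 1: $u_{k+1}$ is close to $e^{itf_k}u_k$.} The sequence $D_k=e^{itf_k}u_k-u_{k+1}$ is regular and $\bbE[D_k|\cG_{k+1}]=0$. Hence $\bbE|D_k|^2=\bbE|u_k|^2-\bbE|u_{k+1}|^2$, and so
\begin{equation}\label{Sum}
\sum_k\bbE|D_k|^2\leq1.
\end{equation}
Given $r>0$, take $m$ with $a^m\leq r$. Using \eqref{Ball} $m$ times we get $\bbP(\rho_k(x,X)\leq r)\geq\zeta(r)^m$ for every path $x$. Therefore $|D_k(x)|\leq r\,v_k(D_k)+\zeta(r)^{-m}\bbE|D_k|$. Letting $k\to\infty$ and then $r\to0$ shows that $\|D_k\|_\infty\to0$.

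\smallskip
\emph{Step 2: $u_k$ has a regular argument.} Fix $\ell$ with $Ra^\ell\leq\beta/8$. For $k\geq j_0+\ell$ set
$$
\psi_k=tS_{k-\ell,k}\circ\pi_k,\qquad z_k=u_{k-\ell}(\alpha).
$$
The sequence $(\psi_k)$ is regular, because $\rho_l(\pi_kx,\pi_ky)\leq\rho_k(x,y)$ for $l\leq k$. By telescoping,
$$
|u_k-e^{itS_{k-\ell,k}}u_{k-\ell}|\leq\sum_{k-\ell\leq l<k}\|D_l\|_\infty.
$$
Evaluate this at $\pi_kx$, and note that $u_k(\pi_kx)=u_k(x)$ and $|u_{k-\ell}(\pi_kx)-z_k|\leq Ra^\ell$. For large $k$ we get $\|u_k-z_ke^{i\psi_k}\|_\infty\leq\beta/4$. Since $\bbE|u_k|\geq\beta$, it follows that $|z_k|\geq3\beta/4$. Hence $|u_k|\geq\beta/2$ everywhere, and $u_ke^{-i\psi_k}/z_k$ takes values in $\Delta$. Thus for large $k$ the functions
$$
\vartheta_k=\Arg z_k+\psi_k+\Arg\big(u_ke^{-i\psi_k}/z_k\big)
$$
form a regular real valued sequence with $u_k=|u_k|e^{i\vartheta_k}$.

\smallskip
\emph{Step 3: taking arguments.} Choose $k_0$ such that for $k\geq k_0$ Step 2 applies and $w_k=D_k/u_{k+1}$ satisfies $|w_k|\leq1/3$. The identity $e^{itf_k}u_k=u_{k+1}(1+w_k)$ shows that
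$$
tf_k\equiv F_k\pmod{2\pi},\qquad\text{where }\ F_k=\vartheta_{k+1}-\vartheta_k+\Arg(1+w_k).
$$
For $k<k_0$ put $F_k=tf_k$. Then $(F_k)$ is regular. The $w_k$ are orthogonal since $\bbE[w_k|\cG_{k+1}]=0$, and $\sum_k\bbE|w_k|^2\leq4/\beta^2$ by \eqref{Sum}. The terms $\vartheta_{k+1}-\vartheta_k$ telescope and $\Arg(1+w)=\operatorname{Im}w+O(|w|^2)$, so $S_nF$ is bounded in $L^1$.

It remains to adjust the constants. Let $c_k\in[0,2\pi)$ be congruent to $t\bbE[S_k]$ modulo $2\pi$, and set $H_k=(F_k+c_k-c_{k+1})/t$. Then $(H_k)$ is regular, $(S_nH)$ is tight, and $t(f_k-\bbE[f_k]-H_k)$ takes values in $2\pi\bbZ$.
\end{proof}

\section{Local limit theorems in the irreducible case}\label{Proof}
\subsection{The integral of the characteristic function}
We allow a general initial function, since this will be useful in Section \ref{Sinai}.

\begin{proposition}\label{Int}
Suppose that $\sig_n\to\infty$ and that $(f_j)$ is not $h$-reducible for any $h\geq2\pi/T$. Let $(u^t)_{|t|\leq T}$ be a bounded family in $\cB_{j_0}$ such that $t\mapsto u^t(x)$ is continuous for each $x$, and put $u^t_n=\cL^t_{j_0,n}u^t$. Then
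$$
\lim_{N\to\infty}\limsup_{n\to\infty}\ \sig_n\int_{N/\sig_n\leq|t|\leq T}\bbE|u_n^t|\,dt=0.
$$
\end{proposition}

\begin{proof}
The range $N/\sig_n\leq|t|\leq\delta$ is handled by Corollary \ref{Peak}(i) and \eqref{Var}. The set $\{\delta\leq|t|\leq T\}$ is a finite union of compact intervals $J$ of length at most $\delta$. On each $J$ the continuous functions $t\mapsto\bbE|u^t_m|$ decrease to $0$ as $m\to\infty$, by Lemma \ref{Red}. The convergence is uniform by Dini's theorem. So \eqref{DF} on $[m,2m)$ shows that $\ve_m=\sup_{t\in J}\|u^t_{2m}\|_*\to0$.

For $t\in J$ and $n\geq2m$ we have $\bbE|u^t_n|\leq\ve_m\|\cL^t_{2m,n}\|_*$. By Corollary \ref{Peak}(ii) and \eqref{Var},
$$
\limsup_{n\to\infty}\sig_n\int_J\bbE|u^t_n|\,dt\leq\limsup_{n\to\infty}2\ve_m\sig_n\sqrt{32\pi/V_{2m,n}}=2\sqrt{32\pi}\,\ve_m.
$$
Now let $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{LLT}}
In case (i) let $T\geq1$ be arbitrary, and in case (ii) let $T=\pi$. In both cases Proposition \ref{Int} applies to $u^t=\cL^t_{0,j_0}1$, which has norm at most $1$ by \eqref{LY}. The function $\varphi_n(t)=\bbE[e^{it(S_n-\bbE[S_n])}]$ satisfies $|\varphi_n(t)|\leq\bbE|u^t_n|$. By Lemma \ref{CLT} and \eqref{Var}, $\varphi_n(\xi/\sig_n)\to e^{-\xi^2/2}$ uniformly on $|\xi|\leq N$, for every $N$. Therefore
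\begin{equation}\label{L1}
\lim_{n\to\infty}\sig_n\int_{-T}^T\big|\varphi_n(t)-e^{-\sig_n^2t^2/2}\big|\,dt=0.
\end{equation}

The rest is the usual Fourier inversion. By \eqref{L1}, for every continuous $\chi$ on $[-T,T]$ we have, uniformly in $y\in\bbR$,
$$
\frac{\sig_n}{\sqrt{2\pi}}\int_{-T}^T\chi(t)\,\bbE[e^{it(S_n-y)}]\,dt=\chi(0)\,e^{-\frac{(y-\bbE[S_n])^2}{2\sig_n^2}}+o(1).
$$
Taking $T=\pi$ and $\chi=1$ proves (ii). Taking $\chi(t)=\hat G(t)=\int e^{-itx}G(x)\,dx$ proves the conclusion of (i) for all continuous integrable $G$ such that $\hat G$ has compact support.

If $G$ is the indicator of a bounded interval and $\ve>0$, Selberg's construction (see \cite{Vaa}) gives functions $G_\pm$ in this class with $G_-\leq G\leq G_+$ and $\int(G_+-G_-)<\ve$. So (i) holds for such indicators, and hence for step functions. A continuous function with compact support lies between two step functions with arbitrarily close integrals, which completes the proof. \qed

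\section{Two sided functions via Sinai's lemma}\label{Sinai}

Here we prove Theorem \ref{LLT2}. Now \eqref{TV} and \eqref{Ball} hold for all $k\in\bbZ$, so we take $j_0=0$. The proof of \eqref{TV} also applies to the law $P_{-\infty,0}(\cdot|x)$ of the whole past given $X_0=x$.

\subsection{Passing to one sided functions}
Following Sinai \cite{Sin} (see also \cite[Lemma 10.1]{H}), define
$$
U_j=\sum_{k\geq j}(f_k-f_k\circ\pi_j),\qquad j\geq0.
$$
The $k$-th term is $O(a^{k-j})$, and $\hat\rho_k(\pi_jx,\pi_jy)\leq\hat\rho_k(x,y)\leq a^{j-k}\hat\rho_j(x,y)$. So the $U_j$ are uniformly bounded and
\begin{equation}\label{U}
|U_j(x)-U_j(y)|\leq C\sum_{m\geq0}\min\big(a^m,a^{-m}\hat\rho_j(x,y)\big)\leq C\hat\rho_j(x,y)^{1/2}.
\end{equation}
The function
$$
g_j=f_j-U_j+U_{j+1}=f_j\circ\pi_j+\sum_{k>j}(f_k\circ\pi_j-f_k\circ\pi_{j+1})
$$
depends only on $x_j,x_{j+1},\dots$. Since $\hat\rho_j(\pi_jx,\pi_jy)=\rho_j(x,y)$, it satisfies $|g_j(x)-g_j(y)|\leq C\rho_j(x,y)^{1/2}$. Thus $(g_j)$ is a regular one sided sequence for the pair $(\sqrt a,\sqrt\om)$, and \eqref{TV} and \eqref{Ball} remain valid for $\sqrt\om$, with $\zeta(r^2)$ in place of $\zeta(r)$. Moreover,
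$$
S_nf=S_ng+U_0-U_n.
$$
Hence the standard deviations of $S_nf$ and $S_ng$ differ by $O(1)$, and $S_nf$ obeys the CLT.

Next, if $(g_j)$ is $h$-reducible for the pair $(\sqrt a,\sqrt\om)$, then $(f_j)$ is $h$-reducible. Indeed, write $g_j=\bbE[g_j]+H_j+hZ_j$. The $Z_j$ are uniformly bounded, and since they are integer valued,
$$
|Z_j(x)-Z_j(y)|\leq|Z_j(x)-Z_j(y)|^2\leq C\rho_j(x,y)\leq C\hat\rho_j(x,y).
$$
So $H_j'=f_j-\bbE[f_j]-hZ_j$ is regular for the original pair $(a,\om)$. The sums $S_nH'$ are tight, because $S_nH'-S_nH$ is uniformly bounded.

\subsection{Proof of Theorem \ref{LLT2}}
Choose $T$ as in Section \ref{Proof}. By the above, Proposition \ref{Int} applies to $(g_j)$, and in what follows $\cB_0$, $\cL^t_{j,k}$ and $V_{j,k}$ refer to this sequence. Take
$$
u^t(x)=\int e^{itU_0(b,x)}\,P_{-\infty,0}(db|x_0).
$$
This family is pointwise continuous in $t$, and it is bounded in $\cB_0$ by \eqref{TV} and \eqref{U}. We have $u^t_k=\bbE[e^{it(U_0+S_kg)}|\cG_k]$.

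Let $k=k(n)$ be the least index with $V_{0,k}\geq V_{0,n}/2$. The increments of $V$ are bounded, so $\sig_k\sim\sig_n/\sqrt2$, and $n-k\geq c\sig_n^2$ for some $c>0$ and all large $n$. By \eqref{U},
$$
\|U_n-U_n\circ\pi_k\|_\infty\leq Ca^{(n-k)/2}=o(\sig_n^{-1}).
$$
Up to this error, $S_nf$ is the sum of $U_0+S_kg$ and a $\cG_k$-measurable function. Conditioning on $\cG_k$ gives
$$
\big|\bbE[e^{itS_nf}]\big|\leq\bbE|u^t_k|+o(\sig_n^{-1}),
$$
uniformly in $|t|\leq T$. Proposition \ref{Int} and the CLT now give \eqref{L1} for $S_nf$, and the Fourier inversion in Section \ref{Proof} applies unchanged. \qed

\end{document}
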